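\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[french,english]{babel}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sb}{\mathbb S}
\newcommand{\FF}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\title{Flows with a transverse connection on $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every closed orientable $3$-manifold carries a flow with a transverse connection. More precisely, every nonsingular vector field is homotopic to one whose holonomy preserves a torsion-free connection and a parallel area form. We deduce that the product of any closed orientable $3$-manifold with a circle carries a Lorentzian flow.
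\end{abstract}
\selectlanguage{french}
\begin{abstract}
Nous montrons que toute vari\'et\'e ferm\'ee orientable de dimension $3$ porte un flot muni d'une connexion transverse. Plus pr\'ecis\'ement, tout champ de vecteurs non singulier est homotope \`a un champ dont l'holonomie pr\'eserve une connexion sans torsion et une forme d'aire parall\`ele. Il en r\'esulte que le produit d'une telle vari\'et\'e par un cercle porte un flot lorentzien.
\end{abstract}
\selectlanguage{english}

\noindent{\small\sl Keywords: transverse connection, Atiyah--Molino class, rigid transverse geometry, Lorentzian flow}\\
{\small\sl Mathematics subject classification: 53C12; 57R30; 53B05}

\noindent\hrulefill

\section{Introduction}

This article is about flows, that is, oriented foliations of dimension $1$, whose holonomy preserves an affine connection on the local spaces of leaves. Such a connection is called \emph{transverse}, or projectable. Its existence is not automatic: the obstruction is the Atiyah class of the foliation, introduced by P.~Molino \cite{Mol}. A connection is a rigid structure, since a germ preserving it is determined by its $1$-jet. For the general theory we refer to \cite{Wol}, and for recent work to \cite{CMC,Proj}.

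A basic problem for any transverse geometry is to find the closed $3$-manifolds on which it occurs. For the classical geometries the known answers are restrictive. Riemannian flows were classified by Y.~Carri\`ere \cite{Car}, and transversely holomorphic flows by M.~Brunella and \'E.~Ghys \cite{Bru,Ghy}. They live only on Seifert manifolds and torus bundles. C.~Boubel, P.~Mounoud and C.~Tarquini \cite{BMT} proved that a closed $3$-manifold with a Lorentzian flow is covered by $\R^3$. They also classified the transversely complete Lorentzian flows, and built incomplete ones on products of a surface with a circle. Flat affine and flat projective flows have been studied under additional hypotheses by S.~Matsumoto \cite{Mat} and T.~Barbot \cite{Bar}.

To our knowledge the problem has remained open for general transverse connections. We solve it for orientable manifolds. There is no restriction on the manifold, nor on the homotopy class of the flow, even if we ask for a parallel transverse area form.

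\medskip\noindent{\bf Theorem \ref{main}} {\slshape Let $M$ be a closed orientable $3$-manifold. Every nonsingular vector field on $M$ is homotopic to one whose flow has a transverse torsion-free connection with a parallel transverse area form. Any given oriented link in $M$ can moreover be required to be a union of closed leaves with trivial holonomy.}\medskip

If the connection is forgotten, the first assertion becomes the known existence of a volume-preserving field in each homotopy class \cite{Asi}. The content of the theorem is that the Atiyah--Molino class can be made to vanish as well.

Our flows are transversely Lorentzian and flat outside finitely many solid tori filled with closed leaves. One more transverse dimension is enough to extend the metric over these tori.

\medskip\noindent{\bf Theorem \ref{lor}} {\slshape Let $M$ be a closed orientable $3$-manifold and $N$ a closed manifold with a nonsingular vector field. Then $M\times N$ carries a Lorentzian flow.}\medskip

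The proof has the same plan as that of the Lutz--Martinet theorem on contact structures \cite[Chapter 4]{Gei}: Dehn surgeries produce all manifolds, and twists along knots produce all homotopy classes. The difficulty is that a flow with a rigid transverse structure cannot be freely modified near a knot. We rely on two earlier results. The first is R.~Ghrist's theorem that a certain suspension flow has closed orbits of all link types \cite{Ghr}. The second is the technique of \cite[Section 6]{BMT}, which turns a folded map of a surface into a submersion by composing it with a one-parameter group of Lorentzian isometries, possibly twisted by a closed $1$-form. There the folds are everywhere transverse to the orbits of the group. Here we allow tangencies, and we resolve them by giving poles to the closed form. This makes the construction local. It can then be carried out in an arbitrarily thin neighbourhood of a hyperbolic orbit, where it creates solid tori of closed leaves.

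\medskip\noindent{\bf Structure of the article.} Section \ref{defs} contains the definitions and two examples. The local construction is the object of Section \ref{local}. We obtain all manifolds in Section \ref{exist} and all homotopy classes in Section \ref{homot}. Section \ref{products} is devoted to Theorem \ref{lor}.

\medskip\noindent{\bf Conventions.} Everything is of class $C^\infty$, and closed manifolds are connected. We write $\Sb^1=\R/\Z$, and $D$ is the closed unit disc of $\C$. Homotopies of vector fields are through nonsingular fields.

\section{Equiaffine flows}\label{defs}

\subsection{The definitions}

An \emph{equiaffine structure} on a surface is a pair $(\nabla,\sigma)$, where $\nabla$ is a torsion-free connection and $\sigma$ is an area form with $\nabla\sigma=0$. The connection need not be flat.

\begin{defi}
A flow $\FF$ on a $3$-manifold is \emph{equiaffine} if it is given by local submersions to surfaces with equiaffine structures, whose transition maps preserve these structures. It is \emph{Minkowski} on an open set if, on this set, the submersions can be taken with values in $\R^2$, with its standard structure, and with transition maps of the form
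$$(\xi,\eta)\mapsto(\lambda\xi+a,\ \lambda^{-1}\eta+b),\qquad\lambda>0.$$
\end{defi}

The pull-backs of the area forms define a closed nowhere vanishing $2$-form $\Omega$ with kernel $T\FF$. On an oriented manifold we always choose its sign so that $\FF$ is directed by the field $X$ with $i_X\mathrm{vol}=\Omega$, for a positive volume form $\mathrm{vol}$. Where the flow is Minkowski, $\dd\xi\,\dd\eta$ is a time-oriented transverse Lorentzian metric.

\begin{defi}
A closed leaf is \emph{regular} if it has a neighbourhood $D\times\Sb^1$, of which it is the core, where the leaves are the circles $\{z\}\times\Sb^1$. Equivalently, its holonomy is trivial.
\end{defi}

\subsection{Two examples}\label{examples}

\noindent{\bf Fibrations.} Suppose that, on some open set, the leaves are the fibres of a circle bundle over a surface. A transverse equiaffine structure on this set is then the same thing as an equiaffine structure on the surface. These are easy to extend.

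\begin{lem}\label{extension}
Let a finite group $G$ act on an oriented surface $B$, preserving the orientation, and let $K\subset B$ be closed and invariant. Let $(\nabla,\sigma)$ be an invariant equiaffine structure defined near $K$, with $\sigma$ positive. Then $B$ has an invariant equiaffine structure equal to $(\nabla,\sigma)$ near $K$.
\end{lem}

\begin{proof}
First extend $\sigma$ to a positive invariant area form. Torsion-free connections for which $\sigma$ is parallel exist locally: take the flat connection of a chart in which $\sigma$ is constant. Both conditions are preserved by convex combinations with variable coefficients. We patch $\nabla$ with these local connections by a partition of unity, and average over $G$.
\end{proof}

\noindent{\bf A suspension.} Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\lambda^{-1}<1<\lambda$. Let $\T^3_A$ be the quotient of $\T^2\times\R$ by $(p,s+1)\sim(Ap,s)$. The flow directed by $\partial_s$ is Minkowski: take for $\xi$ and $\eta$ linear coordinates along the contracting and the expanding directions of $A$.

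Let $\gamma$ be a closed orbit, of period $n$. Centre $(\xi,\eta)$ at a point of $\gamma$ and set
$$L=n\log\lambda,\qquad t=s/n,\qquad x=e^{-Lt}\xi,\qquad y=e^{Lt}\eta.$$
Then $(x,y,t)$ identifies a neighbourhood of $\gamma$ with $U\times\Sb^1$, where $U$ is an open disc around $0$ in $\R^2$, as small as we wish. In these coordinates the flow and its transverse structure are given by the local submersions
\begin{equation}\label{model}
(x,y,t)\mapsto(e^{Lt}x,\ e^{-Lt}y).
\end{equation}

\section{The local construction}\label{local}

\subsection{The flow associated with a map to the plane}

Let $S$ be a connected oriented surface without boundary. Given a map $P=(x,y):S\to\R^2$, we set $\mu=xy$.

\begin{defi}
The map $P$ is \emph{admissible} if
\begin{enumerate}
\item the origin is a regular value of $P$;
\item outside $P^{-1}(0)$ the function $\mu$ has finitely many critical points $p_1,\dots,p_m$, each of which is a nondegenerate local extremum with $\mu(p_i)\neq0$.
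\end{enumerate}
\end{defi}

The zeros of an admissible map are nondegenerate saddles of $\mu$. Near each $p_i$ we fix an orientation-preserving Morse coordinate $z=re^{2\pi i\varphi}$, so that
$$\mu=\mu(p_i)+\kappa_ir^2,\qquad \kappa_i=\pm1.$$
We give $S\times\Sb^1$ the product orientation and denote its last coordinate by $t$.

\begin{prop}\label{spin}
Let $P$ be admissible, let $L>0$, and let $k_1,\dots,k_m$ be nonzero integers with $\sum 1/k_i=0$. Then $S\times\Sb^1$ carries an equiaffine flow, directed by a field $X$ independent of $t$, with the following properties.
\begin{enumerate}
\item[\bf(a)] The component of $X$ along $S$ is a Hamiltonian field of $\mu$.
\item[\bf(b)] Over a zero of $P$, the field $X$ is a multiple of $\partial_t$, with the sign of the Jacobian of $P$.
\item[\bf(c)] Near $\{p_i\}\times\Sb^1$ the flow is directed by $\varepsilon_i(\partial_t-k_i\partial_\varphi)$, where $\varepsilon_i=-\sign(\kappa_ik_i)$. In particular $\{p_i\}\times\Sb^1$ is a regular leaf.
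\item[\bf(d)] The flow is Minkowski outside arbitrarily thin saturated solid tori around these leaves. Outside a compact set, the flow and its transverse structure are given by $(e^{Lt}x,e^{-Lt}y)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S^*=S\setminus\{p_1,\dots,p_m\}$. Since $\mu(p_i)\ne0$, the function $y$ does not vanish near $p_i$. Choose a $1$-form $\beta$ on $S^*$, zero outside a compact subset of $S$, such that
\begin{equation}\label{pole}
\beta=\frac{\dd\varphi}{k_i}+\frac1L\,\dd\log|y|\qquad\text{near }p_i.
\end{equation}
The form $\dd\beta$ has compact support in $S^*$. By Stokes' formula its integral is $-\sum1/k_i=0$. As $S^*$ is connected, $\dd\beta$ has a primitive with compact support in $S^*$. Subtracting it from $\beta$, we may assume that $\beta$ is closed.

Set $\theta=\dd t+\beta$ on $S^*\times\Sb^1$. For each local primitive $\tau$ of $\theta$, consider
$$\Phi_\tau=(e^{L\tau}x,\ e^{-L\tau}y).$$
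Two such maps differ locally by a transformation $(\xi,\eta)\mapsto(e^c\xi,e^{-c}\eta)$. They all pull $\dd\xi\wedge\dd\eta$ back to
\begin{equation}\label{omega}
\Omega=(\dd x+Lx\,\theta)\wedge(\dd y-Ly\,\theta)=\dd x\wedge\dd y+L\,\theta\wedge\dd\mu .
\end{equation}
We have $i_{\partial_t}\Omega=L\,\dd\mu$, so $\Omega\neq0$ wherever $\dd\mu\neq0$. The remaining points of $S^*$ are the zeros of $P$, and over them $\Omega=\dd x\wedge\dd y\neq0$. Hence the $\Phi_\tau$ are submersions, and they define a Minkowski flow on $S^*\times\Sb^1$.

Near $p_i$ we have $\dd x\wedge\dd y=\dd\mu\wedge\dd\log|y|$. By \eqref{pole} and \eqref{omega},
$$\Omega=L\Big(\dd t+\frac{\dd\varphi}{k_i}\Big)\wedge\dd\mu=-\frac{2L\kappa_i}{k_i}\;r\,\dd r\wedge\dd(\varphi+k_it).$$
This is the pull-back of a constant nonzero area form by the trivial circle fibration
$$(z,t)\mapsto ze^{2\pi ik_it}.$$
Therefore $\Omega$ extends smoothly to $S\times\Sb^1$ and vanishes nowhere.

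Let $\sigma_S$ be a positive area form on $S$, and define $X$ by $i_X(\sigma_S\wedge\dd t)=\Omega$. Its component $X_S$ along $S$ satisfies $i_{X_S}\sigma_S=-L\,\dd\mu$, which gives (a). Property (b) follows from \eqref{omega}, and (c) from the last expression of $\Omega$.

Near $\{p_i\}\times\Sb^1$, the Minkowski structure descends to an equiaffine structure on a punctured disc in the base of the fibration. We keep it outside an arbitrarily small disc, and extend it over this disc by Lemma \ref{extension}. The flow is now equiaffine on all of $S\times\Sb^1$, and (d) holds.
\end{proof}

\subsection{Regular leaves near a hyperbolic orbit}

We apply this to a map obtained from the identity by inserting a wrinkle, in the terminology of \cite{EM}.

\begin{prop}\label{wrinkle}
Consider the flow \eqref{model} on $U\times\Sb^1$, and let $k\geq1$ be an integer. There is an equiaffine flow on $U\times\Sb^1$ such that:
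\begin{enumerate}
\item outside a compact set it coincides with \eqref{model}, together with its transverse structure;
\item it has two regular leaves $\{p_1\}\times\Sb^1$ and $\{p_2\}\times\Sb^1$, directed by $\partial_t$ and $-\partial_t$ respectively, and it is Minkowski outside thin saturated solid tori around them;
\item the leaves close to the first one are directed by $\partial_t-k\partial_\varphi$.
\end{enumerate}
\end{prop}

\begin{proof}
Write the points of $U$ as $(u-v,u+v)$, and choose $\delta>0$ such that the square $|u|,|v|\le2\delta$ lies in $U$. Let $\chi$ be a function equal to $1$ on $[-\delta,\delta]$ and supported in $[-2\delta,2\delta]$. Let $f:\R\to\R$ have compact support and be such that $u+f(u)$ has exactly three zeros, all simple, and exactly two critical points, both nondegenerate. For small $\epsilon>0$ set
$$q(u,v)=u+\epsilon\,\chi(v)f(u/\epsilon),\qquad P=(q-v,\ q+v).$$
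Then $P$ is the inclusion $U\subset\R^2$ outside a compact set, and $\mu=q^2-v^2$.

Let us check that $P$ is admissible. We have $\frac12\partial_v\mu=q\,\partial_vq-v$. The term $q\,\partial_vq$ vanishes for $|v|\leq\delta$. It is $O(\epsilon^2)$ everywhere, because $u=O(\epsilon)$ on its support. So for small $\epsilon$ all critical points of $\mu$ lie on the line $v=0$.

Near this line $\mu=q_0(u)^2-v^2$, where $q_0=q(\cdot,0)$. The critical points of $\mu$ are thus the three zeros and the two critical points of $q_0$. The former are the zeros of $P$, and they are regular points of $P$. By Rolle's theorem each of the latter lies between two consecutive zeros of $q_0$, so it is a nondegenerate positive maximum of $\mu$.

Hence $P$ is admissible, with $m=2$ and $\kappa_1=\kappa_2=-1$. We apply Proposition \ref{spin} with $k_1=k$, $k_2=-k$ and the constant $L$ of \eqref{model}.
\end{proof}

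\section{Existence}\label{exist}

\subsection{All links are closed orbits, after Ghrist}

Let $\gamma_0\subset\T^3_A$ be the orbit of the origin of $\T^2$. The figure-eight knot $K\subset\Sb^3$ is fibred, with fibre a punctured torus and monodromy $A$. Thus $\Sb^3\setminus K$ is identified with $\T^3_A\setminus\gamma_0$, and $\Sb^3$ is obtained from $\T^3_A$ by a Dehn surgery on $\gamma_0$. The suspension flow becomes a flow on $\Sb^3\setminus K$, transverse to the fibration.

\begin{thm}[R.~Ghrist \cite{Ghr}]\label{ghrist}
Every tame link in $\Sb^3$ is isotopic, in $\Sb^3$, to a finite union of closed orbits of this flow.
\end{thm}

\subsection{With Dehn surgery: all manifolds}

The leaves lying on the boundary of a neighbourhood $D\times\Sb^1$ of a regular leaf define a slope on this torus. We call it the \emph{leaf slope}.

\begin{lem}\label{surgery}
Let $V=D\times\Sb^1$ be a neighbourhood of a regular leaf of an equiaffine flow. Perform a Dehn surgery replacing $V$ by a solid torus $V'$ whose meridian is not the leaf slope. Then the flow and its transverse structure extend over $V'$, where the leaves form a Seifert fibration.
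\end{lem}

\begin{proof}
Let $a\geq1$ be the geometric intersection number of the leaf slope with the meridian of $V'$. The circle fibration of the boundary extends to a standard Seifert fibration of $V'$, namely the suspension of a rotation of order $a$ of a disc $D'$. Near $\partial V'$ it is a circle bundle over the quotient of a neighbourhood of $\partial D'$ by this rotation. The given transverse structure is therefore an equiaffine structure near $\partial D'$, invariant under $\Z/a\Z$. It extends invariantly to $D'$ by Lemma \ref{extension}.
\end{proof}

\begin{thm}\label{existence}
Let $M$ be a closed orientable $3$-manifold and $\Lambda\subset M$ an oriented link. Then $M$ carries an equiaffine flow for which $\Lambda$, with its orientation, is a union of regular leaves. This flow is Minkowski outside a compact subset of the interior of finitely many disjoint solid tori, on each of which it is a standard Seifert fibration.
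\end{thm}

\begin{proof}
By the Lickorish--Wallace theorem \cite{Lic,Wal}, $M$ is obtained by Dehn surgery on a link $\Lambda_0\subset\Sb^3$. After an isotopy $\Lambda$ avoids the surgery tori, so it is a link in $\Sb^3\setminus\Lambda_0$. By Theorem \ref{ghrist} we may assume that $\Lambda_0\cup\Lambda$ is a union of closed orbits in $\T^3_A\setminus\gamma_0$. The pair $(M,\Lambda)$ is then obtained from $(\T^3_A,\Lambda)$ by Dehn surgery on $\gamma_0\cup\Lambda_0$, with certain slopes.

Take disjoint neighbourhoods $U\times\Sb^1$ of the components of $\gamma_0\cup\Lambda_0\cup\Lambda$, as in Section \ref{examples}, and apply Proposition \ref{wrinkle} in each of them. We get a new equiaffine flow on $\T^3_A$. Each component is isotopic, inside its neighbourhood, to both of the regular leaves created there.

Move each component of $\Lambda$ onto the one of these two leaves which has the required orientation. Move each component of $\gamma_0\cup\Lambda_0$ onto the leaf $\{p_1\}\times\Sb^1$. In the basis given by a meridian $m$ and the product longitude $\ell$, the isotopy does not change the coordinates of the surgery slope, and the leaf slope is $\ell-km$. We choose $k$, for each of these components, so that the two slopes differ.

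Lemma \ref{surgery} now gives an equiaffine flow on $M$. It is Minkowski away from the solid tori of Proposition \ref{wrinkle}, some of which have been replaced by surgery tori. A union of regular leaves is isotopic to $\Lambda$ as an oriented link, and an ambient isotopy makes it equal to $\Lambda$.
\end{proof}

\section{The homotopy classes of equiaffine flows}\label{homot}

\subsection{A twist along a regular leaf}

Let $\gamma$ be a regular leaf of an equiaffine flow on an oriented manifold. Take positive coordinates $(\zeta,t)\in D\times\Sb^1$ around $\gamma$, in which the flow is directed by $Y=\partial_t$.

Fix functions $\rho\geq0$ and $h$ on $[0,1]$ such that $(\rho,h)=(1,-1)$ near $0$, $(\rho,h)=(0,1)$ near $1$, and $\rho>0$ wherever $h\leq0$. For $k\in\Z$ define
\begin{equation}\label{Zk}
Z_k=\rho(|\zeta|)\,e^{4\pi ikt}\,\bar\zeta+h(|\zeta|)\,Y,
\end{equation}
where a complex number is viewed as a vector tangent to $D$. This field is nonsingular and equals $Y$ near the boundary. It is a negative multiple of $Y$ exactly along $\gamma$.

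\begin{prop}\label{twist}
For every $k\neq0$, the flow and its transverse structure can be modified in the interior of $D\times\Sb^1$ so as to obtain an equiaffine flow directed by a field homotopic to $Z_k$ relative to the boundary.
\end{prop}

We call this operation the \emph{$k$-twist} along $\gamma$.

\begin{proof}
Let $S$ be the unit sphere of $\R^3$, and let $P=(x,y)$ be the projection onto the first two coordinates. The quadratic form $\mu=xy$ has three distinct eigenvalues. Its restriction to $S$ is therefore a Morse function with two maxima, of value $1/2$, two minima, of value $-1/2$, and two saddles. The saddles are the poles. They are the zeros of $P$, and the Jacobian of $P$ is positive at one and negative at the other. So $P$ is admissible.

Apply Proposition \ref{spin} with $L=1$ and $k_i=-\kappa_i|k|$. We do have $\sum1/k_i=0$, and all four signs $\varepsilon_i$ equal $+1$. By (a), (b) and (c), the resulting field $X$ is a negative multiple of $\partial_t$ over exactly one point of $S$. This point is a saddle of $\mu$, so the component of $X$ along $S$ has a nondegenerate zero of index $-1$ there.

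Number the extrema so that $k_1=-k$. Identify $S\setminus\{p_1\}$ with $\C$ by an orientation-preserving coordinate $w=|w|e^{2\pi i\psi}$ which, near $p_1$, is a positive constant multiple of $1/z$. There $\psi=-\varphi$, so the flow is directed by $\partial_t-k\partial_\psi$. After rescaling $w$ and multiplying $X$ by a positive function of $w$, we have $X=\partial_t-k\partial_\psi$ for $|w|\geq1/2$.

Now identify $\{|w|\le1\}\times\Sb^1$ with the neighbourhood of $\gamma$ by $\zeta=we^{2\pi ikt}$. In the coordinates $(w,t)$, which we use for the rest of the proof,
$$Y=\partial_t-k\partial_\psi,\qquad Z_k=\rho\,\bar w+h\,(\partial_t-k\partial_\psi).$$
Thus $X=Y$ for $|w|\geq1/2$, and we may replace $Y$ by $X$ on the solid torus.

On the region $1/2\leq|\zeta|\leq1$ the flow is a circle fibration over an annulus. This annulus carries two equiaffine structures, the original one and the one coming from $S\times\Sb^1$. Their area forms have the same sign, since they define the same orientation of the leaves. By Lemma \ref{extension} there is a structure equal to the first near $|\zeta|=1$ and to the second near $|\zeta|=1/2$. So the new flow is equiaffine.

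It remains to compare $X$ and $Z_k$. Both are independent of $t$. They are therefore maps from $D$ to $(\C\times\R)\setminus\{0\}$. They agree on $\partial D$ and send it into the upper half-space. As this half-space is contractible, it suffices to show that they have the same degree over the direction $-\partial_t$. We count this degree by the indices of the $\C$-component at the points where the field has that direction.

For $X$ we found $-1$. The fields $\rho\,\bar w+h\,(\partial_t-sk\partial_\psi)$, for $0\le s\le1$, are nonsingular and lie in the upper half-space along $\partial D$. So $Z_k$ has the same degree as $\rho\,\bar w+h\,\partial_t$. This is the index of $\bar w$ at $0$, which is also $-1$.
\end{proof}

\subsection{The effect of the twists}

We recall Pontryagin's classification of nonsingular vector fields on a closed oriented $3$-manifold $M$; see \cite[Section 4.2]{Gei}.
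\begin{enumerate}
\item Two fields $Y,Y'$ have a difference class $d(Y,Y')\in H_1(M;\Z)$, and $d(Y,Y'')=d(Y,Y')+d(Y',Y'')$. In general position, $d(Y,Y')$ is the class of the naturally oriented link along which $Y'$ is a negative multiple of $Y$.
\item Suppose that $Y'=Y$ outside a ball $B$. A positive frame $(e_1,e_2,Y)$ on $B$ turns $Y'$ into a map $B/\partial B\to\Sb^2$. Its Hopf invariant is the self-linking number of the framed preimage of a regular value. Modifying a field in a ball with a prescribed Hopf invariant defines an action of $\Z$ on the set of homotopy classes.
\item Two homotopy classes are in the same orbit of this action if and only if their difference class vanishes.
\end{enumerate}

\begin{lem}\label{effect}
Let $Y'$ be obtained from $Y$ by a $k$-twist along a regular leaf $\gamma$.
\begin{enumerate}
\item[\bf(i)] We have $d(Y,Y')=\pm[\gamma]$, where the sign depends only on conventions.
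\item[\bf(ii)] Suppose that $\gamma$ is an unknot in a ball $B$ which contains the support of the twist. As $k$ ranges over $\Z\setminus\{0\}$, the Hopf invariant of the twist takes all odd values except one.
\end{enumerate}
\end{lem}

\begin{proof}
We may replace $Y'$ by $Z_k$. The set where $Z_k$ is a negative multiple of $Y$ is $\gamma$. It is cut out transversally, since the normal derivative $n\mapsto e^{4\pi ikt}\bar n$ has determinant $-1$. This gives (i).

For (ii), view $e_1$ along $\gamma$, modulo $Y$, as a loop $e_1(t)$ in $\C^*$, and let $j$ be its winding number. The Pontryagin framing of $\gamma$ is the preimage of $e_1$ under the normal derivative, that is,
$$n(t)=e^{4\pi ikt}\,\overline{e_1(t)}.$$
Its winding number is $2k-j$. Let $s$ be the self-linking number of $\gamma$ for the framing $e_1$. Up to a fixed sign, the Hopf invariant is then $s+2(k-j)$. Neither $s$ nor $j$ depends on $k$, so we only have to prove that $s$ is odd.

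The bundle of positive frames of $B$ has fundamental group $\Z/2\Z$. A normal framing of $\gamma$, completed by the tangent vector, defines a loop in this bundle. Adding one turn to the framing changes the class of the loop. For the framing of self-linking $0$ the loop is nontrivial, because for a round circle it is a full rotation. For the framing $e_1$ the loop is trivial, because $(e_1,e_2,Y)$ is defined on all of $B$. Hence $s$ is odd.
\end{proof}

\begin{thm}\label{main}
Let $M$ be a closed orientable $3$-manifold. Every nonsingular vector field on $M$ is homotopic to one whose flow has a transverse torsion-free connection with a parallel transverse area form. Any given oriented link in $M$ can moreover be required to be a union of closed leaves with trivial holonomy.
\end{thm}

\begin{proof}
Let $W$ be the given field and $\Lambda$ the given link. Add to $\Lambda$ oriented knots $\gamma_1,\dots,\gamma_r$ whose classes are generators of $H_1(M;\Z)$ and their opposites. Add also three unknots, lying in three disjoint balls which meet no other component. By Theorem \ref{existence}, some equiaffine flow has all these knots as regular leaves. Let $Y$ direct it.

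Each $\gamma_i$ has infinitely many regular leaves parallel to it, with the same orientation. By Lemma \ref{effect}(i), twists along finitely many of them, performed in disjoint neighbourhoods, realize any difference class. We choose them so that the new field $Y'$ satisfies $d(Y,Y')=d(Y,W)$. Then $d(Y',W)=0$, so the class of $W$ is obtained from that of $Y'$ by the action of some integer $b$.

By Lemma \ref{effect}(ii), a twist along any one of the three unknots acts by an arbitrary odd integer, with one exception. The exceptional value for one ball is not affected by what is done in the others. If $b$ is even, we write it as a sum of two allowed odd integers and twist along two of the unknots. If $b$ is odd, we use all three.

The resulting flow is equiaffine and homotopic to $W$. All the twists can be supported away from $\Lambda$, which therefore remains a union of regular leaves.
\end{proof}

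\noindent{\bf Remarks.}\smallskip

1. The connection cannot be required to be flat. If $\pi_1(M)$ is finite, a flat torsion-free transverse connection would give a submersion from the compact universal cover of $M$ to $\R^2$.\smallskip

2. Nor can it be required to preserve a metric, of either signature. By \cite{Car} and \cite{BMT}, the connected sum of two $3$-tori, for example, has neither a Riemannian nor a Lorentzian flow.\smallskip

3. The proof uses the dimension and the orientability of $M$ through the theorems of Ghrist and of Lickorish--Wallace. It does not settle the corresponding problem for nonorientable manifolds or in higher dimensions.

\section{Lorentzian flows on products}\label{products}

A flow on a manifold of any dimension is \emph{Lorentzian} if its normal bundle has a holonomy-invariant metric of index $1$.

\begin{thm}\label{lor}
Let $M$ be a closed orientable $3$-manifold and $N$ a closed manifold with a nonsingular vector field. Then $M\times N$ carries a Lorentzian flow.
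\end{thm}

\begin{proof}
Let $\FF$ be a flow given by Theorem \ref{existence}, and let $\nu$ be its normal bundle. We first construct a holonomy-invariant Lorentzian metric on $\nu\oplus\R$, where the holonomy acts trivially on the second summand. Denote by $\dd s^2$ the standard metric of this summand. Where $\FF$ is Minkowski we take $\dd\xi\,\dd\eta+\dd s^2$.

Consider one of the remaining solid tori. It is the suspension of a rotation of order $a\ge1$ of a disc $D'$. We need a $\Z/a\Z$-invariant Lorentzian metric on $TD'\oplus\R$ which extends the one given near $\partial D'$. On a small disc around the centre, take a rotation-invariant Euclidean metric minus $\dd s^2$.

The group acts freely on the annulus between this small disc and $\partial D'$. On the quotient annulus we have a vector bundle of rank $3$, with time-oriented Lorentzian metrics near both boundary circles. The space of time-oriented Lorentzian forms on $\R^3$ is homotopy equivalent to $\Sb^2$, so it is simply connected. There is therefore no obstruction to extending the metric over the annulus. This gives the required metric on $\nu\oplus\R$.

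Now write $TN=\R\oplus H$, using the nonsingular vector field, and choose a Riemannian metric on $H$. Consider the flow on $M\times N$ whose leaves are the products of a leaf of $\FF$ with a point. Its normal bundle is $(\nu\oplus\R)\oplus H$, and its holonomy is the identity on the factor $N$. The orthogonal sum of our two metrics is Lorentzian and holonomy-invariant.
\end{proof}

For $N=\Sb^1$ we obtain a Lorentzian flow on $M\times\Sb^1$, whatever the prime and torus decompositions of $M$. Taking for $M$ and $N$ two closed orientable hyperbolic $3$-manifolds, we obtain one on a $6$-manifold of positive simplicial volume.

\end{document}
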